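\documentclass[12pt]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathbf 1}
\newcommand{\PB}{\operatorname{PB}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[What kernels inherit]{On bases in subspaces of $\ell_p$: what kernels inherit and what they cannot gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p\le1$. We prove that the kernel of a surjective operator $\ell_p\lra X$ has a basis whenever $X$ has one, which answers a question of Cabello S\'anchez, Castillo and Moreno. The same holds for finite-dimensional decompositions, the $\pi$-property and the commuting bounded approximation property. We then show that the hypotheses cannot be relaxed to the bounded approximation property. For every $0<p<2$ we construct a subspace of $\ell_p$ without a basis and a subspace without the $\pi$-property. The first one and its quotient have finite-dimensional decompositions; the second one and its quotient have the commuting bounded approximation property.
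\end{abstract}

\maketitle

\section{Introduction}

Every separable $p$-Banach space $X$ is the range of an operator $Q:\ell_p\lra X$, and one would like to know how much of the structure of $X$ reaches $\ker Q$. For $p=1$, Lusky \cite{L} proved that $\ker Q$ has a basis if $X$ has one. Figiel, Johnson and Pe\l czy\'nski \cite{FJP} and Castillo and Moreno \cite{CM} treated the bounded approximation property (BAP) for quotients of $\mathscr L_1$-spaces, and \cite{CM} asks what happens with finite-dimensional decompositions (FDD) and with the commuting BAP (CBAP). For $0<p<1$ the best result we know is the main theorem of Cabello S\'anchez, Castillo and Moreno \cite{CCM}: if $X$ has the BAP, so does $\ker Q$. They ask whether the same is true for bases. Nothing of the kind holds for $1<p<\infty$, $p\ne2$, by examples of Szankowski \cite{Szan09} and of Cai and Sun \cite{CS}.

Our main result, Theorem~\ref{main}, is that \emph{for $0<p\le1$ the kernel of every surjective operator $\ell_p\lra X$ inherits from $X$ each of the following: a basis, an FDD, the $\pi$-property, the CBAP}. The last three also pass to the kernel when the domain is any separable $\mathscr L_1$-space (Corollary~\ref{L1}). This settles the questions just mentioned. The argument of \cite{CM,CCM} places the kernel as a complemented subspace of a space with the BAP, and the finer properties do not survive that step. We lift a whole approximating sequence instead, together with its algebraic relations, by iterated pull-backs.\medskip

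The second half of the paper asks whether the kernel is automatically \emph{better} than the quotient. This can happen: Kalton \cite{K84} showed that the kernel of a quotient map $\ell_p\lra L_p$ has a basis even for $p<1$. Theorem~\ref{examples} says that it does not happen in general. \emph{For every $0<p<2$ there are subspaces $Y_0,Y_1$ of $\ell_p$ such that $Y_0$ and $\ell_p/Y_0$ have FDDs while $Y_0$ has no basis, and $Y_1$ and $\ell_p/Y_1$ have the CBAP while $Y_1$ fails the $\pi$-property.}

The first Banach space with an FDD and no basis is Szarek's \cite{Sz87}. It is built from random subspaces of $L_q$ with $q>2$, following the finite-dimensional examples of Gluskin \cite{G} and Szarek \cite{Sz83}. For $p<1$ Kalton \cite{K91} found a different obstruction to the existence of bases. A space with the CBAP and without the $\pi$-property is due to Read, in unpublished work reported in \cite{C}. We know of no earlier example of either kind inside $\ell_p$ with $1\le p<2$. Ours are given by explicit formulas.

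Several ingredients have a history. Forcing an operator to respect a few subspaces by measuring coordinates in different norms is the method of Komorowski and Tomczak-Jaegermann \cite{KT}, which goes back to Johnson, Lindenstrauss and Schechtman, to Ketonen and to Borzyszkowski. Separating the summands by letting the exponents drift is taken from \cite{Sz87}. Almost multiplicative functionals on algebras of operators appear in Mankiewicz \cite{M}, and comparing traces at consecutive levels is Enflo's idea, used in $\ell_p$ by Szankowski \cite{Szan78}.

\section*{Notations, conventions}

\subsection*{Spaces and operators}
The field $\K$ is real or complex. A $p$-Banach space, $0<p\le 1$, is a complete quasinormed space in which $\|x+y\|^p\le\|x\|^p+\|y\|^p$. An operator from $\ell_p$ into such a space has quasinorm $\sup_i\|Te_i\|$, so it lifts through any surjection between $p$-Banach spaces. Subspaces are closed, $B_X$ is the unit ball, $\simeq$ means isomorphic, and $(\sum F_\nu)_p$ is the $\ell_p$-sum. The letters $\theta_i$ denote independent random signs.

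\subsection*{Approximating sequences}
A space has the $\lambda$-AP if, for every $\e>0$, each finite-dimensional subspace is fixed pointwise by a finite rank operator of quasinorm at most $\lambda+\e$. It is enough to fix it approximately. The BAP is the $\lambda$-AP for some $\lambda\ge1$.

\begin{definition}
An \emph{approximating sequence} on $X$ is a bounded sequence of finite rank operators $T_n$ that converges pointwise to $\id_X$ and satisfies $T_nT_j=T_j$ for $j<n$. It is \emph{commuting} if also $T_jT_n=T_j$ for $j<n$. The space has the \emph{CBAP} if it has a commuting approximating sequence, and the \emph{$\pi$-property} if it has an approximating sequence of projections.
\end{definition}

For the $\pi$-property the relation $T_nT_j=T_j$ can always be arranged, by conjugating a subsequence of the projections with small perturbations of the identity. An FDD amounts to a commuting approximating sequence of projections, and a basis to one with $\rank(T_n-T_{n-1})\le1$, where $T_0=0$. See \cite{C} for background.

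\section{What kernels inherit}

In this section $0<p\le1$ and all spaces are $p$-Banach spaces.

\subsection{Nets and liftings}
Let $E$ be finite-dimensional and $c>1$. Call a nonempty finite set $A\subset B_E$ \emph{$c$-generating} if every $x\in E$ has a preimage of quasinorm at most $c\|x\|$ under the map $q:\ell_p(A)\lra E$, $qe_a=a$. Any sufficiently fine net of $B_E$ is $c$-generating, by successive approximation.

\begin{definition}
A space $Z$ is \emph{locally projective} if there is $\mu\ge2$ such that, for every finite-dimensional $E$ and every $2$-generating $A\subset B_E$, each operator $V:Z\lra E$ lifts through $q$ to an operator of quasinorm at most $\mu\|V\|$.
\end{definition}

The main example is $\ell_p$. Every $\mathscr L_1$-space is another one, for $p=1$: lift $V$ on each member of a directed family of subspaces uniformly isomorphic to spaces $\ell_1^d$, and take a limit in $\ell_1(A)$ along an ultrafilter.

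In the next two subsections $Z$ is a locally projective space with a basis, $Q:Z\lra X$ is a surjection with $\|Q\|\le1$, and $(T_n)$ is an approximating sequence on $X$, bounded by $\lambda\ge1$. We put $C=\mu\lambda$.

\subsection{Lifting an approximating sequence}
Given finite sets $A_n$, we write $L=\ell_p(\bigsqcup_nA_n)$, $L_n=\ell_p(A_1\sqcup\dots\sqcup A_n)$ and $L_0=0$. Operators with index $0$ are zero.

\begin{lemma}\label{lift}
Suppose that $(T_n)$ is commuting or consists of projections. There are nonempty finite sets $A_n$, a contraction $Q_0:L\lra X$, and operators $R_n:L\lra L_n$ and $V_n:Z\lra L_n$ bounded by $C$, such that:
\begin{itemize}
\item[(a)] $Q_0R_n=T_nQ_0$, $Q_0V_n=T_nQ$, and $R_n$ is the identity on $L_{n-1}$.
\item[(b)] If the $T_n$ are projections, then $R_n$ is the identity on $L_n$.
\item[(c)] If $(T_n)$ is commuting, then $R_jR_n=R_j$ and $R_jV_n=V_j$ for $j<n$.
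\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that the $T_n$ are projections and that (c) is not required. Take $A_n$ to be $2$-generating for $T_n[X]$ and put $Q_0e_a=a$. Let $R_ne_a=e_a$ if $e_a\in L_n$. Otherwise let $R_ne_a\in\ell_p(A_n)$ be a preimage of $T_na$ of quasinorm at most $2\lambda$. Finally, let $V_n$ be a lifting of $T_nQ$ to $\ell_p(A_n)$.

Now let $(T_n)$ be commuting. Assume that $Q_0$ and all the $R_j$ have been defined on $L_{n-1}$, where they satisfy the required relations. Consider the pull-back
$$
\PB_n=\{(x,l)\in T_n[X]\times L_{n-1}:T_{n-1}x=Q_0l\}
$$
with the $p$-norm
$$
\|(x,l)\|=\max\Big\{\|x\|,\ C^{-1}\|l\|,\ C^{-1}\max_{j<n-1}\|R_jl\|\Big\}.
$$
The factor $C^{-1}$ is what keeps the constants from accumulating. Let $A_n$ be $2$-generating for $\PB_n$, with associated map $q_n$. For $a=(x,l)\in A_n$ put $Q_0e_a=x$ and
$$
R_je_a=R_jl\quad(j<n-1),\qquad R_{n-1}e_a=l,\qquad R_je_a=e_a\quad(j>n).
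$$
Since $T_{n-1}T_n=T_{n-1}$, the point $(T_nx,l)$ belongs to $\PB_n$, and its quasinorm is at most $\lambda$. Let $R_ne_a\in\ell_p(A_n)$ be a $q_n$-preimage of it, of quasinorm at most $2\lambda$. If $T_n$ is a projection, choose $R_ne_a=e_a$.

For all $j$ we have $R_je_a\in L_j$ and $\|R_je_a\|\le C$. The identity $Q_0R_je_a=T_jx$ is immediate for $j\ge n-1$, and for $j<n-1$ it reads $Q_0R_jl=T_jQ_0l=T_jT_{n-1}x=T_jx$. Next we check that $R_jR_ie_a=R_je_a$ for $j<i$. This is trivial for $i>n$, it is the definition for $i=n-1$, and it is the induction hypothesis for $i<n-1$. For $i=n$, note that if $j<n$ and $v\in\ell_p(A_n)$, then $R_jv$ depends only on the second coordinate of $q_nv$. That coordinate is $l$ both for $v=e_a$ and for $v=R_ne_a$. This completes the construction of $Q_0$ and the $R_j$.

Suppose $V_1,\dots,V_{n-1}$ are defined. Then $z\mapsto(T_nQz,V_{n-1}z)$ maps $Z$ into $\PB_n$. Its quasinorm is at most $\lambda$, because $V_{n-1}$ and the operators $R_jV_{n-1}=V_j$, $j<n-1$, are bounded by $C$. Let $V_n:Z\lra\ell_p(A_n)$ be a lifting with $\|V_n\|\le\mu\lambda=C$. Then $Q_0V_n=T_nQ$, $R_{n-1}V_n=V_{n-1}$, and $R_jV_n=R_jV_{n-1}=V_j$ for $j<n-1$.
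\end{proof}

\subsection{Back to the given quotient map}
For any operator $Q_0:\ell_p\lra X$ define $\tilde Q:Z\oplus\ell_p\lra X$ by $\tilde Q(z,l)=Qz+Q_0l$. Write $Q_0=Qu$. The automorphism $(z,l)\mapsto(z-ul,l)$ of $Z\oplus\ell_p$ gives
\begin{equation}\label{schanuel}
\ker Q\oplus\ell_p\simeq\ker\tilde Q.
\end{equation}

\begin{proposition}\label{stable}
Let $Z$ be a locally projective space with a basis and $Q:Z\lra X$ a surjection. If $X$ has a basis, an FDD, the $\pi$-property or the CBAP, then $\ker Q\oplus\ell_p$ has the same property.
\end{proposition}

\begin{proof}
Let $(T_n)$ witness the property and apply Lemma~\ref{lift}. Since $Q$ is open, $Q^{-1}[\bigcup_nT_n[X]]$ is dense in $Z$. After a small perturbation we may assume that it contains the basis of $Z$. By repeating each partial sum projection of that basis (including $0$) often enough, we get projections $S_n\to\id_Z$ with
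$$
S_jS_n=S_nS_j=S_j\ \ (j\le n),\qquad \rank(S_n-S_{n-1})\le1,\qquad T_nQS_n=QS_n.
$$
Define uniformly bounded finite rank operators on $Z\oplus L$ by
$$
\tilde R_n(z,l)=\big(S_nz,\ R_nl+V_n(z-S_nz)\big).
$$
By (a), $\tilde Q\tilde R_n=T_n\tilde Q$, so $\ker\tilde Q$ is invariant. The operator $\tilde R_n$ takes values in $S_n[Z]\oplus L_n$ and fixes $S_n[Z]\oplus L_{n-1}$. Hence $(\tilde R_n)$ is an approximating sequence. If the $T_n$ are projections, so are the $\tilde R_n$, by (b). If $(T_n)$ is commuting and $j<n$, then (c) gives
$$
\tilde R_j\tilde R_n(z,l)=\big(S_jz,\ R_jl+V_j(z-S_nz)+V_j(S_nz-S_jz)\big)=\tilde R_j(z,l).
$$
Restricting to $\ker\tilde Q$ and using (\ref{schanuel}) settles all cases but that of bases.

In that case let $D_n$ be the range of $\tilde R_n-\tilde R_{n-1}$. The first coordinate maps $D_n$ onto $(S_n-S_{n-1})[Z]$, which has dimension at most one. This map has the uniformly bounded right inverse $z\mapsto(\tilde R_n-\tilde R_{n-1})(z,0)$, and its kernel is
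$$
(R_n-R_{n-1})[L]=\{v-R_{n-1}v:v\in\ell_p(A_n)\}.
$$
So the $D_n$ are uniformly isomorphic to spaces $\ell_p^d$.

The spaces $D_n\cap\ker\tilde Q$ form an FDD of $\ker\tilde Q$. Each has codimension at most one in $D_n$, since $\tilde Q[D_n]\subset(T_n-T_{n-1})[X]$. Now let $f=(f_i)$ be a nonzero functional on $\ell_p^d$ with, say, $|f_1|=\max|f_i|$. The vectors $e_i-(f_i/f_1)e_1$, $i\ge2$, form a basis of $\ker f$ that is $2^{1/p}$-equivalent to the unit basis of $\ell_p^{d-1}$. Thus the blocks of our FDD have bases with uniformly bounded constants, and their concatenation is a basis of $\ker\tilde Q$.
\end{proof}

\subsection{Getting rid of the extra summand}
For $p<1$, an infinite-dimensional subspace $Y\subset\ell_p$ need not contain a copy of $\ell_p$ complemented in $\ell_p$. Kalton \cite[Theorem 1]{K91} proved that it does if $\ell_p/Y$ has a basis. We only need a copy complemented in $Y$, and for this the BAP turns out to suffice.

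The first step is a short proof of the theorem of \cite{CCM}, with no loss in the constant. In the language of \cite{FJP}, it gives the BAP of the pair $(\ell_p,Y)$.

\begin{lemma}\label{pair}
Suppose $\ell_p/Y$ has the $\lambda$-AP. For all $N$ and $\e>0$ there is a finite rank operator $R$ on $\ell_p$ with $\|R\|\le\lambda+\e$, $R[Y]\subset Y$ and $Re_i=e_i$ for $i\le N$. In particular, $Y$ has the $\lambda$-AP.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient map and $c>1$. Take a finite rank operator $T$ on $\ell_p/Y$ fixing $Qe_1,\dots,Qe_N$, with $\|T\|\le c\lambda$. Lifting a $c$-generating set of the range of $T$, we find a finite-dimensional $F\subset\ell_p$ in which every $x$ in that range has a preimage of quasinorm at most $c^2\|x\|$. For $i>N$ let $Re_i\in F$ be such a preimage of $TQe_i$, and let $Re_i=e_i$ for $i\le N$. Then $QR=TQ$ and $\|R\|\le c^3\lambda$.
\end{proof}

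\begin{lemma}\label{null}
Suppose $Y$ has no complemented subspace isomorphic to $\ell_p$. If $f_n\in Y^*$ and $\sup_{y\in B_Y}\sum_n|f_n(y)|^p<\infty$, then $\|f_n\|\to0$.
\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, there is a bounded sequence $(y_n)$ with $f_n(y_n)=1$. Apply Rosenthal's disjointification lemma \cite{R70} to the uniformly bounded measures $A\mapsto\sum_{j\in A}|f_j(y_n)|^p$. It gives an infinite set $M$ such that $\sum_{j\in M\setminus\{n\}}|f_j(y_n)|^p\le1/2$ for $n\in M$. The composition $\ell_p(M)\lra Y\lra\ell_p(M)$ of $e_n\mapsto y_n$ and $y\mapsto(f_j(y))_{j\in M}$ is then within $2^{-1/p}$ of the identity. So it is invertible, a contradiction.
\end{proof}

\begin{proposition}\label{absorb}
If $Y\subset\ell_p$ is infinite-dimensional and $\ell_p/Y$ has the BAP, then $Y\simeq Y\oplus\ell_p$.
\end{proposition}

\begin{proof}
It suffices to find a complemented copy of $\ell_p$ in $Y$. For $p=1$ this is a classical theorem of Pe\l czy\'nski. Let $p<1$ and suppose there is none.

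Applying Lemma~\ref{null} to the coordinate functionals, we get
$$
\sum_{i>N}|y(i)|\le\sup_{i>N}|y(i)|^{1-p}\lra0\quad\text{uniformly for }y\in B_Y.
$$
Finite rank operators on $\ell_p$ are continuous for the $\ell_1$-norm, because $\ell_p^*=\ell_\infty$. So Lemma~\ref{pair} lets us choose, alternately, integers $N_1<N_2<\cdots$ and finite rank operators $R_n$ such that $\|R_n\|\le\lambda+1$, $R_n[Y]\subset Y$, $R_ne_i=e_i$ for $i\le N_n$, and
$$
\|R_n(y1_{(N_{n+1},\infty)})\|^p\le2^{-n}\qquad(y\in B_Y).
$$
The operator $U_n=R_{n+1}-R_n$ kills the first $N_n$ unit vectors. Hence, for $y\in B_Y$,
$$
\|U_ny\|^p\le2(\lambda+1)^p\|y1_{(N_n,N_{n+2}]}\|^p+2^{1-n},
$$
and so $\sum_n\|U_ny\|^p\le K:=4(\lambda+1)^p+2$.

Lemma~\ref{null} therefore applies to $(f_n\circ U_n|_Y)$ for every choice of $f_n\in B_{Y^*}$. It follows that $a_n=\sup\{|f(U_ny)|:f\in B_{Y^*},\,y\in B_Y\}$ tends to zero. For such $f$ and $y$,
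$$
|f(y-R_my)|\le\sum_{n\ge m}|f(U_ny)|\le K\sup_{n\ge m}a_n^{1-p}.
$$
Thus the identity of the Banach space $Y^*$ is a norm limit of finite rank operators, and $Y^*$ is finite-dimensional. This is absurd, as $Y^*$ separates the points of $Y$.
\end{proof}

\subsection{Putting the pieces together}

\begin{theorem}\label{main}
Let $0<p\le1$ and let $Q:\ell_p\lra X$ be a surjective operator. If $X$ has a basis, an FDD, the $\pi$-property or the CBAP, then $\ker Q$ has the same property.
\end{theorem}

\begin{proof}
We may assume that $\ker Q$ is infinite-dimensional. Each of the four properties implies the BAP, so $\ker Q\simeq\ker Q\oplus\ell_p$ by Proposition~\ref{absorb}. Now apply Proposition~\ref{stable}.
\end{proof}

The question in \cite{CM} concerns general $\mathscr L_1$-spaces, where the kernel may be reflexive. That case needs one more argument.

\begin{corollary}\label{L1}
Let $Q$ be a surjection from a separable $\mathscr L_1$-space onto $X$. If $X$ has an FDD, the $\pi$-property or the CBAP, then so does $Y=\ker Q$. The same holds for bases if $Y$ is not reflexive.
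\end{corollary}

\begin{proof}
The domain has a basis \cite{JRZ}, so $Y\oplus\ell_1$ has the property by Proposition~\ref{stable}. Also, $Y$ embeds in $L_1$. If $Y$ is not reflexive, it contains a complemented copy of $\ell_1$ \cite{KP} and we are done.

If $Y$ is reflexive, it is superreflexive \cite{R73}. A separable reflexive space with the BAP has the CBAP, and a separable Banach space with the CBAP and the $\pi$-property has an FDD; see \cite{C}. So it remains to pass the $\pi$-property from $Y\oplus\ell_1$ to $Y$.

Let $A_n$ be the compressions to $Y$ of an approximating sequence of projections on $Y\oplus\ell_1$. Then $A_n-A_n^2$ factors through $\ell_1$, uniformly in $n$. Let $A$ be the operator induced by $(A_n)$ on a nontrivial ultrapower of $Y$. This ultrapower is reflexive and $A-A^2$ factors through an $L_1$-space, so $A-A^2$ is compact by the Dunford--Pettis property. Hence the spectrum of $A$ (complexified, if necessary) is countable, and it misses some circle $\Gamma$ with centre $1$ and radius less than $1$.

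Consequently, along a subsequence, the operators $\zeta-A_n$ are bounded below uniformly in $n$ and $\zeta\in\Gamma$; otherwise $A$ would have an eigenvalue on $\Gamma$. They are invertible, since $A_n$ has finite rank. The Riesz projections $(2\pi i)^{-1}\int_\Gamma(\zeta-A_n)^{-1}d\zeta$ are uniformly bounded, have finite rank, and are real in the real case. They converge pointwise to the identity because
$$
(\zeta-A_n)^{-1}y-(\zeta-1)^{-1}y=(\zeta-1)^{-1}(\zeta-A_n)^{-1}(A_ny-y).
$$
This completes the proof.
\end{proof}

\section{Finite-dimensional spaces with few operators}

We turn to the examples. From now on $0<p<2$ is fixed, and the constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $p$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{\tr}$ for the trace norm of a matrix, the sum of its singular values. Recall that $\sum_i|M_{ii}|\le\|M\|_{\tr}$, also for rectangular $M$.

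\subsection{The building blocks}
Let $\bar p=\max(1,p)$ and $\eta=\frac18(1/\bar p-1/2)$. For $k\ge1$ and $0\le j\le6$ put
$$
b_k=2^{k^3},\qquad n_k=b_k^7,\qquad \e_k=b_k^{-\eta/4},\qquad\eta_k=\eta\Big(1+\frac1{6k}\Big),
$$
$$
\frac1{r_{kj}}=\frac12+j\eta_k,\qquad w_{kj}=b_k^{-\eta_kj^2/2}.
$$
The least exponent at level $k$ is $\rho_k=r_{k6}$. It increases with $k$, since
\begin{equation}\label{rho}
\frac1{\rho_k}=\frac12+6\eta+\frac\eta k\le\frac1{\bar p}-\eta.
\end{equation}
Call a vector \emph{$t$-flat} if it has $t$ entries equal to $\pm1$ and all others zero. The weights make the $j$-th of the norms $w_{ki}\|\cdot\|_{r_{ki}}$ dominate the rest on $b_k^j$-flat vectors. Precisely, for $t=b_k^j$ and $i\neq j$,
\begin{equation}\label{dom}
\frac{w_{ki}t^{1/r_{ki}}}{w_{kj}t^{1/r_{kj}}}=b_k^{-\eta_k(i-j)^2/2}\le\e_k^2.
\end{equation}

Let $H_k=\K^{n_k}=(\K^2)^{\otimes m}$, where $m=7k^3$. We need four signed permutation matrices on $H_k$. The first is $u_3=\id$. The next two, $u_4$ and $u_5$, act on the first tensor factor as
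$$
\mathsf x=\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\mathsf z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
The last, $u_6$, permutes the factors cyclically. Define $\phi_j:H_k\oplus H_k\lra H_k$ and $\imath_j:H_k\lra H_k\oplus H_k$ by
$$
\begin{array}{lll}
\phi_1(x,x')=x',&\imath_1x=(x,0),\\
\phi_2(x,x')=x,&\imath_2x=(0,x),\\
\phi_j(x,x')=x'-u_jx,\quad&\imath_jx=(x,u_jx)\quad&(3\le j\le6).
\end{array}
$$
Note that $\phi_j\imath_j=0$. Let $E_k$ be $H_k\oplus H_k$ with the norm
$$
\|y\|=|y|+\sum_{j=1}^6w_{kj}\|\phi_jy\|_{r_{kj}}.
$$
For an operator $T$ on $E_k$ put $\tau(T)=\tr T/(2n_k)$. Eigenvalues are bounded by $\|T\|$, so
\begin{equation}\label{rank}
|\tau(T)|\le\frac{\rank T}{2n_k}\|T\|\le\|T\|.
\end{equation}

\subsection{Testing on flat vectors}

\begin{lemma}\label{flat}
Let $M$ be an $n'\times n$ matrix, $1\le r\le2$ and $1\le t\le n$. If $\|Mx\|_r\le\gamma t^{1/r}$ for every $t$-flat $x$, then $\|M\|_{\tr}\lesssim\gamma\max(n,n')$.
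\end{lemma}

\begin{proof}
Let $x=\sum_{i\in B}\theta_ie_i$, where $B$ is a uniformly distributed set of $t$ indices. For a nonzero row $c$ of $M$, Khintchine's inequality and $r\le 2$ give
$$
\E\Big|\sum_ic_ix_i\Big|^r\gtrsim\E\Big(\sum_{i\in B}|c_i|^2\Big)^{r/2}\ge|c|^{r-2}\,\E\sum_{i\in B}|c_i|^2=\frac tn|c|^r.
$$
Summing over the rows we get $\sum_c|c|^r\lesssim\gamma^rn$. Now use $\|M\|_{\tr}\le\sum_c|c|$ and H\"older's inequality.
\end{proof}

\begin{lemma}\label{corner}
If $|k-l|\le1$, $T:E_k\lra E_l$ and $1\le j\le6$, then $\|\phi_jT\imath_j\|_{\tr}\lesssim\e_kn_k\|T\|$.
\end{lemma}

\begin{proof}
Let $x\in H_k$ be $t$-flat, with $t=b_k^j$. We have $\phi_j\imath_j=0$, and every other $\phi_i\imath_j$ is a sum of at most two signed permutation matrices. So (\ref{dom}) gives $\|\imath_jx\|\le12\e_k^2w_{kj}t^{1/r_{kj}}$, whence
$$
\|\phi_jT\imath_jx\|_{r_{lj}}\le12\e_k^2\|T\|\,\frac{w_{kj}t^{1/r_{kj}}}{w_{lj}t^{1/r_{lj}}}\;t^{1/r_{lj}}.
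$$
The binary logarithm of the fraction is
$$
\tfrac12j^2(\eta_ll^3-\eta_kk^3)+j^2k^3(\eta_k-\eta_l)=O(k^2),
$$
and $n_l/n_k=2^{O(k^2)}$ as well. Since $2^{O(k^2)}\e_k\lesssim1$, Lemma~\ref{flat} gives the result.
\end{proof}

\subsection{Every operator is almost a scalar}

\begin{proposition}\label{scalar}
For all operators $S,T$ on $E_k$:
\begin{itemize}
\item[(a)] $\|T-\tau(T)\id\|_{\tr}\lesssim k^3\e_kn_k\|T\|$,
\item[(b)] $|\tau(ST)-\tau(S)\tau(T)|\lesssim k^3\e_k\|S\|\|T\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume $\|S\|=\|T\|=1$.

(a) Write $T(x,x')=(Ax+Bx',Cx+Dx')$. The matrices $\phi_jT\imath_j$ are
$$
C,\qquad B,\qquad C+Du_j-u_jA-u_jBu_j\quad(3\le j\le6).
$$
By Lemma~\ref{corner}, the matrices $B$, $C$, $D-A$ and $Au_j-u_jA$ ($j=4,5,6$) therefore have trace norm $\lesssim\e_kn_k$.

Consider the $4^m$ orthogonal matrices $g=g_1\otimes\dots\otimes g_m$ with $g_i\in\{\id,\mathsf x,\mathsf z,\mathsf{xz}\}$. Each is a product of at most $3m$ factors from $u_4,u_5,u_6$: act on the first tensor factor, rotate, and repeat $m$ times. Hence $\|gAg^{-1}-A\|_{\tr}\lesssim m\e_kn_k$. The average of the matrices $gAg^{-1}$ is $a\id$ with $a=\tr A/n_k$. This is a direct computation for $m=1$, and follows in general by taking tensor products. Thus $\|T-a\id\|_{\tr}\lesssim k^3\e_kn_k$. Taking traces, we may replace $a$ by $\tau(T)$.

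(b) Write $V^\circ=V-\tau(V)\id$. By (a) there is $\gamma\lesssim k^3\e_k$ such that, for each contraction $V$ on $E_k$, at most $n_k/2$ singular values of $V^\circ$ exceed $\gamma$. So $|V^\circ y|\le\gamma|y|$ on a subspace of codimension at most $n_k/2$. As $\dim E_k=2n_k$, there is $y$ with $|y|=1$ and
$$
|T^\circ y|\le\gamma,\qquad|(ST)^\circ y|\le\gamma,\qquad|S^\circ Ty|\le\gamma|Ty|\le\gamma(1+\gamma).
$$
Finally, $\big(\tau(ST)-\tau(S)\tau(T)\big)y=\tau(S)T^\circ y+S^\circ Ty-(ST)^\circ y$, and $\gamma\lesssim1$.
\end{proof}

Applied to a projection of rank $n_k$, part (b) already shows that the basis constant of $E_k$ grows like a power of its dimension, or faster.

\subsection{Operators that pass through better spaces}
A normed space has type $\rho$ with constant $K$ if $(\E\|\sum\theta_if_i\|^2)^{1/2}\le K(\sum\|f_i\|^\rho)^{1/\rho}$ for all finite families $(f_i)$.

\begin{lemma}\label{tail}
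Let $W=(\sum_\nu F_\nu)_p$, where the $F_\nu$ are Banach spaces of type $\rho_{k+1}$ with constant $K\ge1$. For all $T:E_k\lra W$ and $S:W\lra E_k$,
$$
|\tau(ST)|\lesssim K2^{-\eta^2k/4}\|S\|\|T\|.
$$
\end{lemma}

\begin{proof}
If $p<1$, replacing the $\ell_p$-sum by the $\ell_1$-sum increases neither $\|T\|$ nor $\|S\|$, since $E_k$ is normed. So we assume $p=\bar p$. Write $r=\rho_k$, $\rho=\rho_{k+1}$, $s=b_k$ and $t=b_k^6$.

\emph{Reduction to $\ell_r^s$.} Split the coordinates of $H_k$ into $s$ sets of size $t$. Let $v_1,\dots,v_s$ be $t$-flat vectors supported on these sets, with independent random signs. Define $J:\ell_r^s\lra E_k$ and $P:E_k\lra\ell_r^s$ by
$$
Ja=\imath_2\Big(\sum_ia_iv_i\Big),\qquad Py=\big(t^{-1}\langle\phi_6y,v_i\rangle\big)_{i\le s}.
$$
By (\ref{dom}) and $r_{kj}\ge r$ we have $\|J\|\le7w_{k6}t^{1/r}$. By H\"older's inequality, $\|P\|\le(w_{k6}t^{1/r})^{-1}$. Since $\phi_6\imath_2=\id$, Proposition~\ref{scalar}(a) yields
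$$
\E\,\frac{\tr(PSTJ)}s=\frac{\tr(\phi_6ST\imath_2)}{n_k}=\tau(ST)+O\big(k^3\e_k\|S\|\|T\|\big).
$$
It thus suffices to show that $s^{-1}|\tr(ST)|\lesssim K2^{-\eta^2k/4}$ for contractions $T:\ell_r^s\lra W$ and $S:W\lra\ell_r^s$.

Write $Te_i=(f_{i\nu})_\nu$, and let $N=2^{\lfloor\eta k/4\rfloor}$, a divisor of $s$. For each $\nu$ let $B_\nu$ consist of $s/N$ indices $i$ with the largest values of $\|f_{i\nu}\|$. Decompose $Te_i=g_i+h_i$, where $g_i$ retains the coordinates $\nu$ for which $i\in B_\nu$.

\emph{The small coordinates.} For $i\notin B_\nu$ we have $\|f_{i\nu}\|^p\le(N/s)\sum_j\|f_{j\nu}\|^p$. The type inequality, summed over $\nu$, gives $\E\|\sum_i\theta_ih_i\|^p\le K^ps^{p/\rho}N$. Hence
$$
\frac1s\Big|\sum_ie_i^*(Sh_i)\Big|=\frac1s\Big|\E\Big(\sum_i\theta_ie_i^*\Big)\Big(S\sum_i\theta_ih_i\Big)\Big|\le KN^{1/p}s^{1/\rho-1/r}.
$$
By (\ref{rho}), $s^{1/\rho-1/r}=2^{-\eta k^2/(k+1)}\le2^{-\eta k/2}$, so this is at most $K2^{-\eta k/4}$.

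\emph{The large coordinates.} Choose $i_1,\dots,i_N$ independently and uniformly in $\{1,\dots,s\}$, and let $I$ be the set of values obtained. For each outcome, convexity gives
$$
\sum_\nu\max_{i\in I}\|f_{i\nu}\|^p\le\E_\theta\Big\|\sum_{i\in I}\theta_iTe_i\Big\|^p\le N^{p/r}.
$$
Fix $\nu$. For $a\le N$ and $i\in B_\nu$, consider the event that $i_a=i$ and no other sample falls in $B_\nu$. These events are disjoint, and each has probability $s^{-1}(1-1/N)^{N-1}\ge1/(3s)$. Therefore $\E\max_{i\in I}\|f_{i\nu}\|^p\ge\frac N{3s}\sum_{i\in B_\nu}\|f_{i\nu}\|^p$. Summing over $\nu$ and using (\ref{rho}),
$$
\frac1s\Big|\sum_ie_i^*(Sg_i)\Big|\le\Big(\frac1s\sum_i\|g_i\|^p\Big)^{1/p}\le3N^{1/r-1/p}\le3N^{-\eta}\lesssim2^{-\eta^2k/4}.
$$
Adding the two estimates ends the proof.
\end{proof}

\section{What kernels cannot gain}

\subsection{Chaining the blocks}
For $\nu\ge0$ let $I_\nu=\{k:2^\nu\le k<2^{\nu+1}\}$ and $\sigma_\nu=\rho_{2^\nu}$. Give $H_k$ the Euclidean norm and set
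$$
G_\nu=\Big(\sum_{k\in I_\nu}E_k\oplus_1H_k\Big)_{\sigma_\nu},\qquad G=\Big(\sum_{\nu\ge0}G_\nu\Big)_p.
$$
An element of $G$ is a sequence $(y_k,z_k)_{k\ge1}$ with $y_k=(x_k,x_k')\in E_k$ and $z_k\in H_k$. Let $\bar x_{k+1}\in H_k$ consist of the first $n_k$ coordinates of $x_{k+1}$. Our two examples are
$$
Y_\vartheta=\big\{(y_k,z_k)\in G:\ z_k=\vartheta k(x_k'-\bar x_{k+1})\text{ for all }k\big\},\qquad\vartheta=0,1.
$$

In $Y_1$ a sharp truncation is expensive, but a gradual one is not. Given $\nu$, put $t_k=2-k2^{-\nu}$ and define $\Theta_\nu$ on $G_\nu$ by
$$
\Theta_\nu(y_k,z_k)_{k\in I_\nu}=\big(t_ky_k,\ t_{k+1}z_k+\vartheta k2^{-\nu}x_k'\big)_{k\in I_\nu}.
$$
Then $\|\Theta_\nu\|\le3$. Let $M_\nu$ be the operator on $G$ that acts as the identity on $G_\mu$ for $\mu<\nu$, as $\Theta_\nu$ on $G_\nu$, and as zero on the remaining summands. Clearly $(M_\nu)$ is a commuting approximating sequence. It leaves $Y_\vartheta$ invariant, because $t_{2^\nu}=1$, $t_{2^{\nu+1}}=0$ and
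$$
t_kx_k'-t_{k+1}\bar x_{k+1}=t_{k+1}(x_k'-\bar x_{k+1})+2^{-\nu}x_k'.
$$

\subsection{Placing the examples in $\ell_p$}

\begin{lemma}\label{embed}
The space $Y_\vartheta$ embeds in $\ell_p$ in such a way that both $Y_\vartheta$ and $\ell_p/Y_\vartheta$ have the CBAP. For $\vartheta=0$ both are $\ell_p$-sums of finite-dimensional spaces.
\end{lemma}

\begin{proof}
We use the classical fact that $L_r$ embeds isometrically in $L_\sigma$ for $0<\sigma\le r\le2$, by means of stable random variables. The space $G_\nu$ is $8$-isomorphic to a subspace of an $\ell_{\sigma_\nu}$-sum of spaces $\ell_r^d$ with $\sigma_\nu\le r\le2$. Hence it is $8$-isomorphic to a subspace of $L_{\sigma_\nu}$, and so of $L_p$. Approximating by simple functions, we get $\jmath:G_\nu\lra\ell_p^N$ with $\|g\|\le\|\jmath g\|\le9\|g\|$.

We modify $\jmath$ so that $\Theta_\nu$ extends. Let $\Delta=\Theta_\nu/6$ and let $\kappa$ be any linear left inverse of $\jmath$. Since $\|\Delta\|\le1/2$, there is $h\ge1$ with $\|\jmath\Delta^{h+1}\kappa\|\le1$. Define $\jmath_\nu:G_\nu\lra\ell_p^{N(h+1)}$ and an operator $\Theta_\nu'$ on the latter space by
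$$
\jmath_\nu g=(\jmath\Delta^ig)_{0\le i\le h},\qquad\Theta'_\nu(\xi_0,\dots,\xi_h)=6(\xi_1,\dots,\xi_h,\jmath\Delta^{h+1}\kappa\xi_0).
$$
Then $\|g\|\le\|\jmath_\nu g\|\lesssim\|g\|$, $\|\Theta'_\nu\|\le6$ and $\Theta'_\nu\jmath_\nu=\jmath_\nu\Theta_\nu$.

The direct sum of the $\jmath_\nu$ embeds $G$ in $\ell_p$. The operators $\id\oplus\Theta_\nu'\oplus0$ form a commuting approximating sequence on $\ell_p$ extending $(M_\nu)$. It leaves $Y_\vartheta$ invariant, so it induces commuting approximating sequences on the subspace and on the quotient. Finally, $Y_0$ is the $\ell_p$-sum of the spaces $Y_0\cap G_\nu$, and these lie in disjoint finite blocks of coordinates of $\ell_p$. This gives the last assertion.
\end{proof}

\subsection{Almost multiplicative functionals}
Write $Y=Y_\vartheta$. Let $\beta_k:Y\lra E_k$ read the coordinate $y_k$. Let $\alpha_k:E_k\lra Y$ send $y$ to the element of $Y$ with $y_k=y$ and $y_l=0$ for $l\ne k$. Then $\|\beta_k\|\le1$ and $\|\alpha_k\|\lesssim k$. For an operator $T$ on $Y$ put
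$$
T_{lk}=\beta_lT\alpha_k,\qquad\chi_k(T)=\tau(T_{kk}).
$$
The functional $\chi_k$ is continuous for pointwise convergence, and $\chi_k(\id)=1$.

\begin{proposition}\label{chi}
There are numbers $\gamma_k\to0$ such that, for all operators $S,T$ on $Y$:
\begin{itemize}
\item[(a)] $|\chi_k(T)|\lesssim k\,n_k^{-1}\|T\|\rank T$,
\item[(b)] $|\chi_k(ST)-\chi_k(S)\chi_k(T)|\le\gamma_k\|S\|\|T\|$,
\item[(c)] if $\vartheta=1$, then $|\chi_k(T)-\chi_{k+1}(T)|\lesssim\|T\|/k$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from (\ref{rank}). For the rest assume $\|S\|=\|T\|=1$.

(b) Let $\Pi=\id-\sum_{l\le k}\alpha_l\beta_l$, so that $\|\Pi\|\lesssim k^{O(1)}$. We have
$$
\chi_k(ST)=\sum_{l<k}\tau(S_{kl}T_{lk})+\tau(S_{kk}T_{kk})+\tau(\beta_kS\Pi T\alpha_k).
$$
The first sum is $O(k^3n_{k-1}/n_k)$ by (\ref{rank}). The middle term is $\chi_k(S)\chi_k(T)+O(k^5\e_k)$ by Proposition~\ref{scalar}(b). To handle the last term we factor $\Pi$.

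Let $U_\nu=M_\nu-M_{\nu-1}$, where $M_{-1}=0$ and $G_{-1}=0$. This operator takes values in $G_{\nu-1}\oplus G_\nu$ and vanishes on the other summands of $G$. Let $F_\nu=U_\nu\Pi[Y]\subset Y$, with the norm of $G_{\nu-1}\oplus_1G_\nu$, and let $W=(\sum F_\nu)_p$. The map $y\mapsto(U_\nu\Pi y)_\nu$ from $Y$ to $W$ has quasinorm $\lesssim\|\Pi\|$. The summation map $W\lra Y$ has quasinorm $\lesssim1$, since each $G_\mu$ is involved in only two of the $F_\nu$. The composition of these two maps is $\Pi$.

We claim that $F_\nu$ has type $\rho_{k+1}$ with constant $\lesssim k$. Its elements have $y_l=0$ for $l\le k$, so it is enough to consider the subspace of each $G_\mu$ defined by these equations. That subspace is an $\ell_{\sigma_\mu}$-sum of spaces $H_l$ with $l\le k$ and $E_l\oplus_1H_l$ with $l>k$. All of them have type $\rho_{k+1}$ with constant $\lesssim1$, since the exponents involved lie in $[\rho_{k+1},2]$. If $2^\mu>k$, then $\sigma_\mu$ lies in that interval too, and the sum has constant $\lesssim1$. If $2^\mu\le k$, there are at most $k$ summands and the constant is $\lesssim k$. This proves the claim.

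By Lemma~\ref{tail}, the last term is $\lesssim k^{O(1)}2^{-\eta^2k/4}$, and (b) follows.

(c) For $i\le n_k$ let $v_i=\alpha_k\imath_2e_i+\alpha_{k+1}\imath_1e_i$. This vector has $y_k=(0,e_i)$ and $y_{k+1}=(e_i,0)$, and all its coordinates $z_l$ vanish. Hence $\|v_i\|\lesssim1$, and the $i$-th entry of the coordinate $z_k$ of $Tv_i$ is $O(1)$. By the definition of $Y_1$, this says that
$$
(\phi_1T_{kk}\imath_2)_{ii}+(\phi_1T_{k,k+1}\imath_1)_{ii}-(\phi_2T_{k+1,k}\imath_2)_{ii}-(\phi_2T_{k+1,k+1}\imath_1)_{ii}=O(1/k).
$$
Average over $i\le n_k$. By Lemma~\ref{corner}, the two middle terms contribute $\lesssim2^{O(k^2)}\e_k$. Since $\phi_1\imath_2$ and $\phi_2\imath_1$ are identities, Proposition~\ref{scalar}(a) shows that the outer terms contribute $\chi_k(T)-\chi_{k+1}(T)$, with an error of the same size. As $2^{O(k^2)}\e_k\lesssim1/k$, we are done.
\end{proof}

\subsection{No way from zero to one}

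\begin{theorem}\label{examples}
For every $0<p<2$ there are subspaces $Y_0$ and $Y_1$ of $\ell_p$ such that:
\begin{itemize}
\item $Y_0$ and $\ell_p/Y_0$ are $\ell_p$-sums of finite-dimensional spaces, but $Y_0$ has no basis.
\item $Y_1$ and $\ell_p/Y_1$ have the CBAP, but $Y_1$ fails the $\pi$-property. In particular, $Y_1$ has no FDD.
\end{itemize}
If $p\le1$, the kernel of every surjection $\ell_p\lra\ell_p/Y_\vartheta$ is isomorphic to $Y_\vartheta$.
\end{theorem}

\begin{proof}
The positive assertions in the two items are Lemma~\ref{embed}. Fix $K$ and let $k$ be so large that $\gamma_kK^2<1/8$. If $P$ is a projection on $Y_\vartheta$ with $\|P\|\le K$, then $\zeta=\chi_k(P)$ satisfies $|\zeta(1-\zeta)|<1/8$, by Proposition~\ref{chi}(b). So it lies in one of the discs
$$
D_0=\{|\zeta|<1/4\},\qquad D_1=\{|\zeta-1|<1/4\},
$$
which are at distance $1/2$ from each other.

Suppose $Y_0$ has a basis, with partial sum projections $P_0=0,P_1,\dots$ bounded by $K$. By Proposition~\ref{chi}(a), for $k$ large we have $|\chi_k(P_{i+1})-\chi_k(P_i)|<1/2$ for all $i$. Then $\chi_k(P_i)$ stays in $D_0$ for all $i$, although it converges to $1$. This is a contradiction.

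Suppose $(P_i)$ is an approximating sequence of projections on $Y_1$, bounded by $K$. By Proposition~\ref{chi}(c) there is $k_0$ such that, for all $k\ge k_0$ and all $i$, the number $\chi_k(P_i)$ lies in $D_0\cup D_1$ and $|\chi_k(P_i)-\chi_{k+1}(P_i)|<1/2$. Choose $i$ with $\chi_{k_0}(P_i)\in D_1$. Then $\chi_k(P_i)$ stays in $D_1$ for all $k\ge k_0$. But it tends to $0$ by Proposition~\ref{chi}(a), again a contradiction.

Finally, let $p\le1$ and let $Y'$ be the kernel of another surjection onto $\ell_p/Y_\vartheta$. Applying (\ref{schanuel}) twice and then Proposition~\ref{absorb}, we get $Y'\oplus\ell_p\simeq Y_\vartheta\oplus\ell_p\simeq Y_\vartheta$. Since $Y_\vartheta$ has no basis, $Y'$ is infinite-dimensional. Hence $Y'\simeq Y'\oplus\ell_p\simeq Y_\vartheta$.
\end{proof}

\section{Loose ends}

We have not been able to decide the following.
\begin{itemize}
\item Let $p\le1$. If $X$ has the BAP, must the kernel of a surjection $\ell_p\lra X$ have the CBAP? Our examples say nothing about this.
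\item Does every infinite-dimensional subspace of $\ell_p$, $p<1$, have a complemented subspace isomorphic to $\ell_p$?
\item Does Corollary~\ref{L1} hold for bases when the kernel is reflexive?
\item The question in \cite{CM} also mentions the uniform approximation property. Does it pass to kernels?
\end{itemize}

\end{document}
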